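\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{example}[theo]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\qq}{\Z_2\Z_4\cQ_8}
\newcommand{\zz}{\Z_2\Z_4}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wt}{wt}

\title{Classification and enumeration of Hadamard $\qq$-codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Hadamard $\qq$-code is a binary Hadamard code which is the Gray image of a subgroup of $\Z_2^{k_1}\times\Z_4^{k_2}\times\cQ_8^{k_3}$. The groups that occur, and the possible ranks and kernel dimensions, were found by del R\'{\i}o, Montolio and Rif\`a.

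We classify the binary codes themselves, up to equivalence and for every length. Each code is given by an abstract group with an involution and one freely chosen bit for every quaternionic component. We give a list of such data which meets every equivalence class, and we decide exactly when two of its members yield equivalent codes. It follows that the number of classes of length $2^m$ is asymptotic to $c\,2^{2^{m-2}-m^2/2}$, where $c=11.63\ldots$ for $m$ even and $c=10.73\ldots$ for $m$ odd.
\end{abstract}

\section{Introduction}

Rif\`a and Pujol \cite{RP} showed that the translation invariant propelinear codes are the Gray images of the subgroups of $\Z_2^{k_1}\times\Z_4^{k_2}\times\cQ_8^{k_3}$. The Hadamard codes among them are well understood when $k_3=0$. Rank and kernel were computed in \cite{Kr,PRV}, and Krotov and Villanueva \cite{KV} proved that there are $\lfloor m/2\rfloor$ classes of length $2^m$. Further abelian families have recently been classified by Bhunia \cite{Bh1,Bh2}.

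In the general case, the main theorem of del R\'{\i}o and Rif\`a \cite{RR} sorts the groups into five shapes and bounds the rank and the dimension of the kernel for each shape. They settled length 16 and pointed out that these two invariants do not suffice for larger lengths. Montolio and Rif\`a \cite{MR} then determined the allowable pairs of invariants and built a code for each pair. There are only $O(m^3)$ such pairs. To our knowledge, it has remained open when two Hadamard $\qq$-codes are equivalent and how many classes there are. This paper answers the first question for every length, and the second asymptotically.

Section~\ref{sec:pre} fixes the notation and recalls what we need from \cite{RR,KV}.

In Section~\ref{sec:or} we show that the abstract group and its distinguished involution determine the code up to one bit for each quaternionic component, and that every choice of these bits gives a Hadamard code. We call such a choice an orientation. This leads to explicit formulas for the codewords. Reversing one bit is a case of Orrick's switching of a closed quadruple \cite{Or}. The same freedom is used in \cite[Section 5]{RR} and in \cite{MR}, where the entries of a generator are varied to adjust the rank and the kernel.

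Section~\ref{sec:cl} contains the main result, Theorem~\ref{main}. The classes whose kernel has dimension at least $m-1$ correspond to the extended affine classes of Boolean functions in $m-2$ variables. Every other code comes from what we call a reduced oriented group. The binary code determines this group and, up to some evident reversals, its orientation. There is one exceptional move, which occurs only when the kernel has dimension $m-2$. The proof uses the partition of the coordinates into blocks on which the kernel is constant, a tool also used in \cite{KV,Bh1}.

In Section~\ref{sec:count} we count the classes. Their number is doubly exponential in $m$, and we find it up to a factor $1+o(1)$.

\section{Preliminaries}\label{sec:pre}

Let $\cQ_8=\gen{\ba,\bb}$ be the quaternion group and $\cG=\Z_2^{k_1}\times\Z_4^{k_2}\times\cQ_8^{k_3}$. The Gray map $\Phi:\cG\to\Z_2^n$, where $n=k_1+2k_2+4k_3$, acts on each factor separately. It is the identity on $\Z_2$, it sends $0,1\in\Z_4$ to $00,01$, and it sends $1,\ba,\bb,\ba\bb$ to $0000,0101,0110,1100$. Multiplication by the involution of a factor complements the image. We denote by $\be$ and $\bu$ the elements with images $0\dots0$ and $1\dots1$.

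For a subgroup $\cC\le\cG$ we call $C=\Phi(\cC)$ a \emph{$\qq$-code}. It is \emph{$\zz$-linear} if $k_3=0$. We identify $g$ with $\Phi(g)$ and write the group law as $g*h$, with $g^2=g*g$. Sums and juxtaposed products of binary vectors are taken coordinatewise.

A \emph{Hadamard code} consists of the rows of a binary Hadamard matrix and their complements. The \emph{rank} $r$ of $C$ is the dimension of its span, and $k$ is the dimension of its \emph{kernel} $K(C)=\{c:c+C=C\}$. Two codes are \emph{equivalent} if they differ by a translation and a permutation of coordinates. A $\qq$-code is propelinear, so its translate by a codeword is a permuted copy of it. Hence equivalent $\qq$-codes differ by a permutation alone.

The subgroup $T=\{g\in\cC:g^2=\be\}$ is central and contains the subgroup $\cC^2$ generated by the squares. Thus $V=\cC/T$ is a binary vector space, and we put $d=\dim V$. The sign $\equiv$ denotes congruence of binary vectors modulo $T$. We use the following facts from \cite[Section 3]{RR}. The \emph{swapper} $[g,h]=g+h+g*h$ is a bilinear map on $V$, we have $[g,g]=g^2$, and $[g,h]+[h,g]$ is the commutator of $g$ and $h$. Moreover,
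\begin{equation}\label{kr}
\begin{aligned}
K(C)&=\{g\in C:[g,h]\equiv0\text{ for all }h\in C\},\\
r&=\log_2|C|+\dim\bigl(\gen{T,\,[g,h]:g,h\in C}/T\bigr).
\end{aligned}
\end{equation}
From \cite{KV} we use that, for $m\ge3$, there are exactly $\lfloor m/2\rfloor$ inequivalent $\zz$-linear Hadamard codes of length $2^m$.

Let $X$ be an affine space over $\Z_2$, and write $\bar t$ for the linear part of an affine function $t$ on $X$. If $\bar t(\xi)=\bar t'(\xi)=1$, then
\begin{equation}\label{sigma}
\sigma(\chi)=\chi+(t+t')(\chi)\,\xi
\end{equation}
is an affine involution which interchanges $t$ and $t'$ and fixes every point where $t=t'$. For a vector space $H$ and an affine map $\lambda:X\to H^*$, $\chi\mapsto\lambda_\chi$, we write $\lambda(a)$ for the function $\chi\mapsto\lambda_\chi(a)$. The rank of $\lambda$ is that of its linear part.

\begin{lemm}\label{aff}
Let $\lambda,\lambda',\alpha:X\to H^*$ be affine maps.
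\begin{enumerate}
\item Suppose that $\lambda$ has a zero or has rank at least $2$. If $\alpha_\chi\in\{0,\lambda_\chi\}$ for all $\chi$, then $\alpha=0$ or $\alpha=\lambda$.
\item Suppose that $\lambda$ has rank at least $2$ and that $\lambda(a)\lambda(b)+\lambda'(a)\lambda'(b)$ is affine for all $a,b\in H$. Then $\lambda$ and $\lambda'$ have the same fibres, and $\lambda(a)$ is constant if and only if $\lambda'(a)$ is. If the rank is at least $3$, then $\lambda+\lambda'$ is constant.
\end{enumerate}
\end{lemm}

\begin{proof}
1. The affine subspaces $\{\alpha=0\}$ and $\{\alpha=\lambda\}$ cover $X$. If both are proper, they are complementary hyperplanes. Then $\lambda$ has no zero, and its linear part vanishes on their common direction.

2. Put $s(a)=\overline{\lambda(a)}$ and $s'(a)=\overline{\lambda'(a)}$. The hypothesis says that $s(a)\wedge s(b)=s'(a)\wedge s'(b)$. Both $\ker s$ and $\ker s'$ equal the radical of this alternating map. Each plane $\gen{s(a),s(b)}$ equals $\gen{s'(a),s'(b)}$, so the images of $s$ and $s'$ agree too. If the rank is at least 3, each line $\gen{s(a)}$ is the intersection of two planes $\gen{s(a),s(b)}$ and $\gen{s(a),s(c)}$, whence $s=s'$.
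\end{proof}

\section{Oriented groups and their codes}\label{sec:or}

\begin{defi}
Let $\cC$ be a finite group with a central involution $\bu$. A \emph{component} is a normal subgroup $N$ such that $\bu\notin N$ and $\cC/N$ is $\Z_2$, $\Z_4$ or $\cQ_8$. To it we attach the functions $p:\cC/N\to\Z_2$ with $p(\be)=0$ and $p(\bu*g)=p(g)+1$. There are $1$, $2$ or $8$ of them, respectively, and in the last case they form two cosets of $\Hom(\cC/N,\Z_2)$. An \emph{orientation} keeps one of the two cosets for each quaternionic component. The functions that remain, over all components, are the \emph{columns} of the oriented group. Its \emph{code} consists of the words $(p(g))_p$, with $g\in\cC$.
\end{defi}

The bits of the Gray map on $\Z_2$ and on $\Z_4$ are all the functions attached to the trivial subgroup. On $\cQ_8$ they form the coset defined by $p(\ba)+p(\bb)+p(\ba\bb)=1$. The automorphism interchanging $\ba$ and $\bb$ takes this coset to the other one.

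\begin{theo}\label{groups}
Up to the order of the coordinates, the Hadamard $\qq$-codes are the codes of the following groups, with arbitrary orientations:
\begin{enumerate}
\item[(a)] an abelian group of exponent at most $4$, with any involution $\bu$;
\item[(b)] a \emph{dicyclic} group $\gen{A,z}$, where $A$ is an abelian subgroup of exponent $4$ and index $2$, $z$ inverts $A$, and $z^2=\bu$;
\item[(c)] $\cQ_8\times P\times\Z_2^s$, where $P\in\{\Z_2,\Z_4,\cQ_8\}$ and $\bu$ is the product of the involutions of the first two factors.
\end{enumerate}
\end{theo}

\begin{proof}
\emph{Step 1.} Let $\cC\le\cG$ have order $2n$ and contain $\bu$. Let $n_i\in\{1,2,4\}$ be the binary length of the $i$-th factor of $\cG$. The kernel $N_i$ of the $i$-th projection is a component of index at most $2n_i$. For a component $N$ consider the real function $\theta_N=1_N-1_{\bu*N}$. Then
$$\theta(g):=n-2\wt(g)=\sum_i n_i\theta_{N_i}(g).$$
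For the normalized inner product, $\gen{\theta_N,\theta_N}=2/[\cC:N]$. Different components give orthogonal functions. Indeed, if $N'\not\subseteq N$, the image of $N'$ contains the only involution of $\cC/N$. So there is $h\in N'\cap(\bu*N)$, and translation by $h$ negates $\theta_N\theta_{N'}$. Therefore $\gen{\theta,\theta}\ge n$, with equality if and only if all projections are onto and the $N_i$ are distinct.

On the other hand, $\theta(\be)=-\theta(\bu)=n$. So equality holds if and only if $\theta$ vanishes elsewhere, that is, if and only if $C$ is Hadamard. In that case $\gen{\theta,\theta_N}=1$ for every component $N$, so every component is one of the $N_i$. Hence $C$ is the code of an orientation of $\cC$.

\emph{Step 2.} Assume that $C$ is Hadamard. Put $X=\{\chi\in\Hom(T,\Z_2):\chi(\bu)=1\}$, and identify $T$ with the space of affine functions on $X$. Every column restricts on $T$ to some $\chi\in X$. Every $\chi$ occurs, because $\theta|_T=|V|\sum_{\chi\in X}(-1)^\chi$. The quadratic form $q_\chi(g)=\chi(g^2)$ on $V$ and its polar form $\omega_\chi$ depend affinely on $\chi$. If $N$ is a component over $\chi$, the zeros of $q_\chi$ form the subspace $W_\chi=\gen{N,\bu}/T$. It has codimension at most 2 and lies in the radical of $\omega_\chi$. Also $\bigcap_\chi W_\chi=0$.

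Suppose that $\cC$ is not abelian, so that some $W_\chi$ has codimension 2. If all the $W_\chi$ lie in a hyperplane $A/T$, then every element outside $A$ has square $\bu$. Such an element inverts $A$, and (b) holds. So assume that the $W_\chi$ span $V$.

Suppose that there are three distinct subspaces $W_1,W_2,W_3$ among them. The sum of their forms belongs to a fourth subspace $W_4$, so $W_1\triangle W_2=W_3\triangle W_4$. Taking spans gives $W_3\subseteq W_1+W_2$. Hence the sum of any two of the subspaces contains all of them and equals $V$. Choose $W_1$ of codimension 2. As $\omega_1+\dots+\omega_4=0$, we may assume that $W_2$ has codimension 2 as well. Then $\omega_3+\omega_4=\omega_1+\omega_2$ has rank 4, so all four subspaces have codimension 2. But now $W_1\subseteq W_2\cup W_3\cup W_4$ is covered by three subspaces of index 4, which is impossible.

Thus there are just two subspaces $W_0,W_1$, taken on complementary hyperplanes $X_0,X_1$ of $X$, and $V=W_0\oplus W_1$. The nonzero elements of $W_{1-j}$ lift to elements with square $1_{X_j}\in T$. This involution and the lifts of a basis of $W_{1-j}$ generate $\Z_2$, $\Z_4$ or $\cQ_8$. The two subgroups so obtained commute and meet trivially, which gives (c).

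\emph{Step 3.} Conversely, in each listed group $T$ is a central subgroup containing the squares, and the zeros of each $q_\chi$ form a subspace $W_\chi$ of codimension at most 2. The preimage of $W_\chi$ in $\cC/\ker\chi$ is central and elementary abelian. Its $|W_\chi|$ hyperplanes avoiding $\bu$ give components of binary length $[V:W_\chi]$. As $\chi$ varies, these components have trivial intersection and total length $|X||V|=|\cC|/2$. By Step 1 they embed $\cC$ in some $\cG$ as a Hadamard code. The isomorphisms $\cC/N\to\cQ_8$ may be chosen independently, so every orientation occurs.
\end{proof}

In the terminology of \cite{RR}, case (a) is shape 1 and case (c) comprises shapes 4 and 5. A dicyclic group has \emph{shape 2} if $\bu$ is a square in $A$, and \emph{shape 3} otherwise. The same families of groups occur in Blackburn's study of nonnormal subgroups \cite{Bl}.

We keep the notation of the proof and write $n=2^m$. The columns over $\chi$ form the \emph{block} $\chi$. Put $L=V^*$, and let $U_\chi\le L$ be the annihilator of $W_\chi$. The columns of a component form a coset of $U_\chi$. At all of them the swapper is the same bilinear form on $V/W_\chi$, with diagonal $q_\chi$. Reversing a quaternionic component adds $q_\chi$ to its columns and $\omega_\chi$ to this form.

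Let $g_1,\dots,g_d$ lift a basis of $V$, with coordinate functions $v_1,\dots,v_d\in L$. Label a column $p$ by $(\chi,y)$, where $y_i=p(g_i)$. By bilinearity, the codewords are $t+\sum_iv_iy_i+\sum_{i<j}v_iv_j[g_i,g_j]$, with $t\in T$ and $v\in\Z_2^d$.

\medskip\noindent\textbf{Dicyclic groups.} Put $H=A/T$ and $\lambda(a)=a^2$ for $a\in H$, and take $g_1,\dots,g_{d-1}\in A$ and $g_d=z$. Then $W_\chi=\ker\lambda_\chi$, so
$$[a,b]=\lambda(a)\lambda(b),\qquad [a,z]=f\lambda(a)\qquad(a,b\in H),$$
where $f$ is a Boolean function on the quaternionic components which records the orientation. With $\lambda_i=\lambda(g_i)$, the codewords are
\begin{equation}\label{dic}
t+\sum_{i\le d}v_iy_i+\sum_{i<j<d}v_iv_j\lambda_i\lambda_j+v_d\,f\sum_{i<d}v_i\lambda_i .
\end{equation}
The component of $p$ is $\{a\in A:\lambda_\chi(a)=p(a)=0\}$, and it depends only on the label of $p$. So the label determines the column, and by counting the labels fill $X\times\Z_2^d$.

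The \emph{data} $(\lambda,f)$ are subject to two conditions only. The $\lambda_i\in T$ are linearly independent, and $f(\chi,y)$ is independent of $y_d$ and invariant under $y\mapsto y+(\lambda_1,\dots,\lambda_{d-1},0)$. The values of $f$ where $\lambda=0$ play no role, and we disregard them in all statements about $f$, such as ``$f\in T$''.

Let $\nu$ be the rank of $\lambda$. In shape 2 there is a unique $a_0\in H$ with $\lambda(a_0)=1$, and $d=\nu+2$. In shape 3 the map $\lambda$ is onto, and $d=\nu+1$. In both shapes $\omega_\chi$ takes $2^\nu$ values, and $\cC^2$ consists of the affine functions of $\lambda$.

\medskip\noindent\textbf{Split groups.} We call $\cC$ \emph{split} if it has shape 2 with $\nu=1$ (so $d=3$), or is as in (c) with $P=\cQ_8$ (so $d=4$). Then $U_\chi$ takes two values $U_0,U_1$, on complementary hyperplanes $X_0,X_1$ which we call the \emph{halves}, and $\cC^2=\gen{1_{X_0},1_{X_1}}$. Choose the basis so that $U_0=\gen{v_1,v_2}$ and $U_1=\gen{v_{d-1},v_d}$. As before the labels fill $X\times\Z_2^d$, and the codewords are
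\begin{equation}\label{spl}
t+\sum_{i\le d}v_iy_i+v_1v_2F_0+v_{d-1}v_dF_1 .
\end{equation}
Here $F_j$ vanishes outside $X_j$, the function $F_0$ is independent of $y_1,y_2$, and $F_1$ is independent of $y_{d-1},y_d$. Otherwise these data are arbitrary.

\medskip
In both cases the data determine the oriented group up to isomorphism, since $g*h=g+h+[g,h]$.

\begin{defi}
Two oriented groups are \emph{similar} if they become isomorphic, by an isomorphism preserving $\bu$ and the orientation, after we pick some $t\in\cC^2$ in one of them and reverse all its quaternionic components $N$ with $t\notin N$.
\end{defi}

\begin{lemm}\label{easy}~
\begin{enumerate}
\item Similar dicyclic or split groups have equivalent codes.
\item The code of a dicyclic group with $f\in T$ is equivalent to a $\zz$-linear code. Every $\zz$-linear Hadamard code with $k\le m-2$ arises in this way from shape $3$, with $\nu\ge2$ and $f\in T\setminus\cC^2$.
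\end{enumerate}
\end{lemm}

\begin{proof}
1. Adding $1$ to $f$, or $1_{X_j}$ to $F_j$, only changes $t$ in (\ref{dic}) or (\ref{spl}). Replacing $z$ by $a*z$ changes $f$ into $f+\lambda(a)$.

2. Put $\lambda_d=f$. Then (\ref{dic}) is the first Gray bit of $2t+\sum_{i\le d}v_i(\lambda_i+2y_i)\in\Z_4$, with $\lambda_i$ read in $\{0,1\}$. These $\Z_4$-valued functions form a group, and they take opposite values at $(\chi,y)$ and $(\chi,y+(\lambda_1,\dots,\lambda_d))$. The second Gray bit of $c\in\Z_4$ is the first Gray bit of $-c$, so the first claim follows. For $2\le d\le m/2$ we can take $1,\lambda_1,\dots,\lambda_d$ independent, and then $k=m+1-d$ by (\ref{kr}). Together with the linear code this gives $\lfloor m/2\rfloor$ classes, which by \cite{KV} are all of them.
\end{proof}

\section{Equivalence of Hadamard $\qq$-codes}\label{sec:cl}

For a dicyclic group, we say that $f$ is \emph{concentrated} if it agrees with an element of $\cC^2$ outside a single fibre of $\lambda$. This property, like the property $f\in T$, is independent of $z$ and invariant under similarity.

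\begin{defi}\label{red}
An oriented group is \emph{reduced} if one of the following holds:
\begin{enumerate}
\item it is split, $F_0,F_1\notin T$, and moreover $F_0+F_1\notin T$ if $d=3$;
\item it has shape 2, $\nu\ge2$, $f\notin T$, and moreover $f$ is not concentrated if $\nu=2$;
\item it has shape 3, $\nu\ge2$, and $f$ is not concentrated.
\end{enumerate}
\end{defi}

\begin{defi}
Take two split groups with $d=3$, given by data on the same space $X$, and put $x=1_{X_1}$ and $x'=1_{X_1'}$. They are \emph{related by an exchange} if, for some $t\in T$,
$$F_1=F_1'=t\,x\,x'\qquad\text{and}\qquad F_0'=F_0+F_1+t.$$
\end{defi}

\begin{lemm}\label{exist}
A reduced group has $K(C)=T$, so $k=m+1-d\le m-2$. Every Hadamard $\qq$-code with $k\le m-2$ is equivalent to the code of a reduced group.
\end{lemm}

\begin{proof}
For a split group, $[g,h]\equiv\omega_0(g,h)F_0+\omega_1(g,h)F_1$, where $\omega_j$ is the value of $\omega_\chi$ on $X_j$. By (\ref{kr}), we have $K(C)=T$ if the group is reduced, and $k\ge m-1$ if it is not.

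Let $\cC$ be dicyclic with $\nu\ge2$, and let $g\in K(C)\setminus T$. If $g\in A$, then $\lambda(g)\lambda(b)\equiv0$ for all $b\in H$. So $\lambda(g)=1$, the shape is 2, and $f=[g,z]\in T$. If $g\notin A$, take $z=g$. Then $f\lambda$ is affine, and $f$ is constant by Lemma~\ref{aff}(1). In neither case is $\cC$ reduced.

Now let $k\le m-2$. By Lemma~\ref{easy}(2) we may assume that $C$ is not equivalent to a $\zz$-linear code. We have $d\ge3$, and case (c) with $P=\Z_4$ is excluded because there $P\subseteq K(C)$. So any group giving $C$ is either split, and then reduced, or dicyclic with $\nu\ge2$ and $f\notin T$. In the latter case we apply the following two steps, as far as they are needed.

Suppose that the shape is 3 and $f$ is concentrated. Up to similarity, $f$ vanishes outside the fibre $\lambda=(0,\dots,0,1)$. Then $f$ is independent of $y_{d-1},y_d$, and the last term of (\ref{dic}) is $v_{d-1}v_df$. Interchanging the indices $d-1$ and $d$ in $v$ and $y$, we get the code of the data $(\lambda_1,\dots,\lambda_{d-2},1)$ and $\lambda_{d-1}+f$. These have shape 2.

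Suppose that the shape is 2, $\nu=2$ and $f$ is concentrated. Up to similarity, $\lambda_3=1$ and $f$ vanishes outside $\lambda_1=\lambda_2=0$. Modulo $T$, the quadratic terms of (\ref{dic}) are $v_1v_2\lambda_1\lambda_2+v_3v_4f$. This is the split form (\ref{spl}), with $X_0=\{\lambda_1=1\}$.
\end{proof}

By a \emph{structure} on $C$ we mean a reduced group together with an ordering of its columns for which its code is $C$. All structures on $C$ have the same $T=K(C)$. Hence they have the same $X$, the same blocks and the same \emph{set} $V=C/T$. The sum of two columns of a block is a function on $V$. Let $R_\chi$ be the span of these sums for the block $\chi$. It depends only on the binary code. A block has $2^d$ different columns, and so (\ref{dic}) and (\ref{spl}) give
\begin{equation}\label{R}
U_\chi\subseteq R_\chi\subseteq E_\chi:=L+\gen{q_\chi},\qquad \dim R_\chi\ge d.
\end{equation}
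Note that $E_\chi$ determines $\omega_\chi$. We call a split group \emph{piecewise affine} if each $F_j$ is affine on $X_j\times\Z_2^d$.

In the next four lemmas, $\cC$ and $\cC'$ are two structures on the same code, and primes refer to $\cC'$.

\begin{lemm}\label{pw}
If both structures are split and piecewise affine, they are similar.
\end{lemm}

\begin{proof}
Write $\chi=(x,w)$, with $x=1_{X_1}$. If $F_0|_{X_0}$ involves $y$, we can change $g_3,\dots,g_d$ inside $\gen{T,g_3,\dots,g_d}$ so that it becomes $y_d$. This alters $F_1|_{X_1}$ at most by a constant. Otherwise $F_0|_{X_0}$ is, up to a constant, a nonzero linear form in $w$. The same applies to $F_1$. So, up to similarity, the pair of restrictions is one of
$$(y_d,y_1),\qquad (y_d,w_1),\qquad (w_1,w_2),\qquad (w_1,w_1).$$
The dimension of $\sum_\chi R_\chi$ is $d+2$, $d+1$, $d$, $d$, respectively, and the last two codes have ranks $m+3$ and $m+2$. Thus the code determines the pair.
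\end{proof}

\begin{lemm}\label{LL}
Either $L=L'$, or both structures are split and piecewise affine.
\end{lemm}

\begin{proof}
Suppose that $M=L\cap L'\ne L$. We first show that both structures are split, with the same halves, and that $E_\chi\ne E'_\chi$ for all $\chi$.

Assume that $\dim M\le d-2$. By (\ref{R}), both $R_\chi\cap L$ and $R_\chi\cap L'$ have codimension at most 1 in $R_\chi$. Hence $\dim M=d-2$, and $R_\chi$ contains an element of $L'\setminus L$. So $E_\chi$ is one of the three spaces strictly between $L$ and $L+L'$. Therefore $\omega_\chi$ takes at most three values, and $\cC$ is split. So is $\cC'$, by symmetry. As $\dim(L+L')=d+2$, no $E'_\chi$ contains $L=U_0+U_1$. Thus $E_\chi\neq E'_\chi$ and, by (\ref{R}), no half of $\cC'$ meets both halves of $\cC$.

Assume that $\dim M=d-1$, so that $M$ is the annihilator in $L$ of some $v\ne0$. The set $Y=\{\chi:U_\chi\not\subseteq M\}=\{\chi:q_\chi(v)=1\}$ is $X$ or a hyperplane. On $Y$ we have $E'_\chi=L+L'$, by (\ref{R}). So $\omega'_\chi$ is constant on $Y$, which forces $\cC'$ to be split, with $Y$ as a half. Symmetrically, $\cC$ is split, and $E_\chi=L+L'$ exactly on its half $Y'=\{\chi:U'_\chi\not\subseteq M\}$. By its definition, $Y$ is also a half of $\cC$. The nonzero unbalanced functions in $E_\chi$ form the coset $q_\chi+U_\chi$. So $E_\chi=E'_\chi$ implies $U_\chi=U'_\chi\subseteq M$, which is false on $Y\cup Y'$. It follows first that $Y\ne Y'$, and then that $E_\chi\ne E'_\chi$ everywhere.

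Now fix representatives of the cosets of $T$, and regard the columns as functions on $V$. For $\chi\in X_0$, the columns of the block $\chi$ are
$$c_\chi+\sum_iy_iv_i+F_0(\chi,y)\,v_1v_2,$$
where $c_\chi\in\Z_2^V$ depends affinely on $\chi$. They lie in $(c_\chi+E_\chi)\cap(c'_\chi+E'_\chi)$. This set has at most $2^d$ elements, so they fill it. Since $E_\chi$ and $E'_\chi$ are constant on $X_0$, the pairs $(\chi,p)$ with $\chi\in X_0$ and $p$ in the block $\chi$ form an affine subspace of $X_0\times\Z_2^V$. Hence the graph of $F_0$ over $X_0\times\Z_2^d$ is affine. The same argument applies to $F_1$, $F_0'$ and $F_1'$.
\end{proof}

If $L=L'$, the two structures define the same addition on $V$, and therefore
\begin{equation}\label{sw}
[g,h]\equiv[g,h]'\qquad\text{for all }g,h\in C.
\end{equation}
Adding $1$ to $f$, or $1_{X_j}$ to $F_j$, gives a similar structure on the same code with the same $L$. We use this freely.

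\begin{lemm}\label{ss}
Let $L=L'$. If one structure is split, then both are. Either they are similar, or they are similar to two groups related by an exchange.
\end{lemm}

\begin{proof}
Suppose that one structure is split and that the other is not, and let $(\lambda,f)$ be the data of the latter. We use (\ref{sw}) and Lemma~\ref{aff}(1) to show that $f$ is concentrated. As $d\le4$, this contradicts Definition~\ref{red}.

If $d=3$, the swapper vanishes modulo $T$ on some plane. This plane is not $H$, so we may write it as $\gen{a,z}$ with $a\in H$. Then $f\lambda(a)\equiv0$. So $f$ is constant on $\{\lambda(a)=1\}$, and hence concentrated.

If $d=4$, then $V=W_0\oplus W_1$ for two planes with $[W_0,W_1]\equiv0$. We may assume that $W_0=\gen{a,z}$ with $a\in H$. If $W_1\subseteq H$, then $\lambda(a)\lambda(b)\equiv0$ for all $b\in H$, so $\lambda(a)=1$. Also $f\lambda|_{W_1}$ is affine, so $f$ is constant outside the fibre $\lambda|_{W_1}=0$. Otherwise $W_1=\gen{b,z+c}$ with $b,c\in H$, and
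$$\lambda(a)\lambda(b)\equiv f\lambda(b)\equiv(f+\lambda(c))\lambda(a)\equiv0.$$
Since $f\notin T$ in shape 2, neither $\lambda(a)$ nor $\lambda(b)$ is $1$. So the first congruence gives $\lambda(a)+\lambda(b)=1$ and $\nu=2$. The other two show that $f$ is constant on each of the four fibres. Such a function is concentrated.

Thus both structures are split, and $\omega_0F_0+\omega_1F_1\equiv\omega_0'F_0'+\omega_1'F_1'$. If $F_0\equiv F_1$, then $F_0'\equiv F_1'$, both structures are piecewise affine, and Lemma~\ref{pw} applies. Otherwise $\gen{\omega_0,\omega_1}=\gen{\omega_0',\omega_1'}$. After renumbering the halves, $\omega_0'=\omega_0$ and $\omega_1'=\omega_1+\varepsilon\omega_0$ with $\varepsilon\in\Z_2$. If $d=4$, then $\varepsilon=0$, because $\omega_0+\omega_1$ has rank 4. For $\cC'$ we use the same words $g_i$ as for $\cC$, except that $g_1'=g_1*g_3$ when $\varepsilon=1$. We have
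$$F_1'\equiv F_1,\qquad F_0'\equiv F_0+\varepsilon F_1 .$$

Put $x=1_{X_1}$ and $x'=1_{X_1'}$. If $x'=x+1$, these congruences show that both structures are piecewise affine, and we are done. Assume that $x'\ne x+1$. The affine function $F_1+F_1'$ vanishes on $X_0\cap X_0'\neq\emptyset$, so it lies in $\gen{x,x'}$. We may therefore assume that $F_1=F_1'$, with support in $X_1\cap X_1'$. On this set, $t=F_0+F_0'+\varepsilon F_1\in T$ equals $\varepsilon F_1$. If $\varepsilon=1$, then $F_1=txx'$ and we have an exchange.

If $\varepsilon=0$, then $t\in\gen{1+x,1+x'}$. So we may also assume that $F_0=F_0'$, with support in $X_0\cap X_0'$. An involution (\ref{sigma}) interchanging $x$ and $x'$ then carries one set of data to the other.
\end{proof}

\begin{lemm}\label{dd}
If $L=L'$ and neither structure is split, then they are similar.
\end{lemm}

\begin{proof}
If $f,f'\in T$, both structures have shape 3. In each of them the functions $1,\lambda_1,\dots,\lambda_{d-1},f$ are independent, so they are isomorphic. We assume from now on that $f\notin T$.

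\emph{Case 1: $H=H'$.} Use the same words $g_i$ for both structures. By (\ref{sw}) and Lemma~\ref{aff}(2), the maps $\lambda$ and $\lambda'$ have the same fibres and the same image $\Lambda$, and the shapes agree. Also, $\alpha=f\lambda+f'\lambda'$ is an affine map on $X$.

Let $\nu\ge3$. Then $\lambda'=\lambda+\mu$ with $\mu\in H^*$ constant. The restriction of $\lambda$ to $\ker\mu$ has rank at least 2. By Lemma~\ref{aff}(1), after adding a constant to $f'$, the restriction of $\alpha$ to $\ker\mu$ is zero. So $\alpha=t\mu$ with $t\in T$, that is,
$$(f+t)\lambda=(f'+t)(\lambda+\mu).$$
If $\mu\ne0$, both sides must vanish at every column, and $f\in T$. Hence $\mu=0$ and $f=f'$.

Let $\nu=2$. Choose coordinates $\chi=(x,w)$, with $x\in\Lambda$, such that $\lambda=x$ and $\lambda'=\pi x$ for an affine permutation $\pi$ of $\Lambda$. Write $\alpha=\alpha_1(x)+\alpha_2(w)$ with $\alpha_2$ linear. A nonzero value $\mu$ of $\alpha_2$ lies in $\gen{x,\pi x}$ for every $x$, and we claim that $\pi x=x+\mu$ for every $x$. In shape 2, $\mu\in\Lambda$ would give $\mu\in\{x,\pi x\}$ for all four points $x$. So $\mu\notin\Lambda$, and the claim follows. In shape 3 we get $\pi(0)=\pi^{-1}(0)=\mu$, and then the claim for the other two points.

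Whether or not $\alpha_2=0$, we can thus write $\alpha_2(w)=\ell(w)(x+\pi x)$ with $\ell$ linear. Then
$$(f+\ell)\,x+(f'+\ell)\,\pi x=\alpha_1(x).$$
So $f+\ell$ and $f'+\ell$ are constant on each fibre moved by $\pi$, and $f+f'$ is constant on each fixed fibre. The map $(x,w)\mapsto(\pi x,w)$ carries $(\lambda',f')$ to $(\lambda,f'')$, where $f''(\pi x,w,y)=f'(x,w,y)$. By what we have just seen, $f+f''$ depends only on $x$. In shape 3, every function on the three nonzero points of $\Lambda$ extends to an affine one. In shape 2, $f+f'=\alpha(a_0)$ is affine, so its sum over the four values of $x$ is zero. The same then holds for $f+f''$, which is therefore affine in $x$. In both shapes $f+f''\in\cC^2$, as required.

\emph{Case 2: $H\ne H'$.} Put $H_0=H\cap H'$, and choose $z$ in $H'\setminus H$ and $z'$ in $H\setminus H'$. Let $x=\lambda|_{H_0}$, $x'=\lambda'|_{H_0}$, $\ell=\lambda(z')$ and $\ell'=\lambda'(z)$. For $a,b\in H_0$, (\ref{sw}) gives
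\begin{equation}\label{rel}
\begin{aligned}
x(a)x(b)&\equiv x'(a)x'(b),&\qquad f\ell&\equiv f'\ell',\\
fx(a)&\equiv\ell'x'(a),& f'x'(a)&\equiv\ell x(a).
\end{aligned}
\end{equation}

\emph{Case 2a: one of $x,x'$ is not onto $H_0^*$.} The argument is symmetric, so let $x(a)=1$ for some $a$. Then $\cC$ has shape 2 and $f\equiv\ell'x'(a)$. As $f\notin T$ in shape 2, $x'(a)$ is not constant. By Lemma~\ref{aff}(2), both $x$ and $x'$ have rank at most 1. Hence $d=4$ and $x'(b)=1$ for some $b\notin\{0,a\}$, so both structures have shape 2 with $\nu=2$.

Now $fx(b)\equiv0$, so we may assume that $f$ vanishes on the hyperplane $x(b)=1$. Since $f$ is a polynomial of degree at most 2 on $X$, we get $f=(1+x(b))t=\lambda(a+b)\,t$ with $t\in T$. Here $t\notin\cC^2$, because $f$ is not concentrated. Thus $\cC$ is similar to the group with data $(\lambda_1,\lambda_2,1)$ and $\lambda_1t$, where $1,\lambda_1,\lambda_2,t$ are independent. The same holds for $\cC'$.

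\emph{Case 2b: both $x$ and $x'$ are onto.} We choose $z'$ with $\ell=1$ if $\cC$ has shape 2, and $z$ with $\ell'=1$ if $\cC'$ has shape 2. The sets $Y=\{x=0,\ell=1\}$ and $Y'=\{x'=0,\ell'=1\}$ are fibres of $\lambda$ and $\lambda'$, respectively. If $\cC'$ has shape 2, then $fx$ is affine, so $f$ is constant outside $Y$. Then $\cC$ has shape 2 and $\nu\ge3$. By symmetry, either both shapes are 2 and $d\ge5$, or both shapes are 3.

We claim that $x+x'$ is constant. For $d\ge5$ this is Lemma~\ref{aff}(2). Let $d\le4$, and suppose that $s=\overline{x(a)}$ and $s'=\overline{x'(a)}$ differ. By (\ref{rel}), $\ell'x'(a)$ is affine on the hyperplane $x(a)=0$, so $s\in\gen{\bar\ell',s'}$. Likewise $s'\in\gen{\bar\ell,s}$, and both planes equal $\gen{s,s'}$. If $d=4$, then $x$ and $x'$ have the same fibres. So $\ell$ is constant on the fibres of $x$, which is false in shape 3. If $d=3$, then $fx\equiv\ell'x'\equiv\ell x$. So $f+\ell$ is constant outside $Y$ and $f$ is concentrated, which is also false. This proves the claim.

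By (\ref{rel}) and Lemma~\ref{aff}(1), we may now assume that $(f+\ell')x=0$ and $(f'+\ell)x'=0$. Put $F=(f+\ell')\ell$ and $F'=(f'+\ell)\ell'$. These functions are supported on $Y$ and $Y'$. We have $f=\ell'+F$, so $F\ne0$, and $F+F'\in T$ by (\ref{rel}).

Suppose that $F\ne F'$. Then $Y\cup Y'$ contains a hyperplane. So $\nu=2$ and $Y,Y'$ are parallel, which means that $\lambda$ and $\lambda'$ have the same fibres. Then $\ell'\in\cC^2$ and $f$ is concentrated, a contradiction.

Hence $F=F'$, and this function is supported on $\{x=0,\ \ell=\ell'=1\}$. Take a basis $g_1,\dots,g_{d-2}$ of $H_0$, followed by $g_{d-1}=z'$ and $g_d=z$, and put $x_i=x(g_i)$. The quadratic terms of (\ref{dic}) become
$$\sum_{i<j\le d-2}v_iv_jx_ix_j+(v_{d-1}\ell+v_d\ell')\sum_{i\le d-2}v_ix_i+v_{d-1}v_d(\ell\ell'+F),$$
and $F$ is independent of $y_{d-1},y_d$. In shape 2 let $\sigma$ be the identity. In shape 3 there is a vector $\xi$ along the fibres of $x$ with $\bar\ell(\xi)=\bar\ell'(\xi)=1$, and we let $\sigma$ be the involution (\ref{sigma}) interchanging $\ell$ and $\ell'$. Consider the permutation which applies $\sigma$ to $\chi$ and swaps $y_{d-1}$ with $y_d$. It preserves $C$, and it acts on $V$ by swapping $v_{d-1}$ with $v_d$. So it carries $\cC'$ to an isomorphic structure with hyperplane $H$, and Case 1 applies.
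\end{proof}

We can now state the classification.

\begin{theo}\label{main}
Let $m\ge3$.
\begin{enumerate}
\item Every Hadamard code of length $2^m$ with $k\ge m-1$ is equivalent to one of the $\qq$-codes
$$C_f=\{t+v_1y_1+v_2y_2+v_1v_2f:\ t\in T,\ v\in\Z_2^2\},$$
where $f$ is a Boolean function on $X=\Z_2^{m-2}$. The codes $C_f$ and $C_{f'}$ are equivalent if and only if $f'+f\circ\sigma$ is affine for some affine permutation $\sigma$ of $X$.
\item Up to equivalence, the Hadamard $\qq$-codes of length $2^m$ with $k\le m-2$ are the codes of the reduced groups of order $2^{m+1}$. For these, $k=m+1-d$.
\item Two reduced groups have equivalent codes if and only if they are similar, or they are split with $d=3$ and are similar to two groups related by an exchange.
\end{enumerate}
\end{theo}

\begin{proof}
1. The code $C_f$ is (\ref{dic}) with $d=2$ and $\lambda_1=1$. Let $C$ be a Hadamard code with $0\in C$ and $k\ge m-1$. Choose a subspace $T\le K(C)$ of dimension $m-1$ containing the all-one word, with coset representatives $0,c_1,c_2,c_3$ in $C$. The nonconstant words of $T$ are balanced, so $T$ divides the coordinates into $2^{m-2}$ blocks of size 4. All words $c_i+t$ and $c_i+c_j+t$, with $i\ne j$ and $t\in T$, are balanced. By Fourier inversion on $T$, the words $c_i$ and $c_i+c_j$ are balanced on each block. So on each block $(y_1,y_2)=(c_1,c_2)$ takes all four values, and $f=c_1+c_2+c_3$ is constant. Thus $C=C_f$.

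The code $C_f$ is linear exactly when $f$ is affine. Otherwise its kernel is $T$, and the sum of its four cosets is $f+T$. A permutation between two such codes preserves $T$, and so it permutes the blocks affinely. This shows that the stated condition is necessary. It is clearly sufficient.

2. This follows from Theorem~\ref{groups} and Lemma~\ref{exist}.

3. If the codes are equivalent, we may regard the two groups as structures on one code and apply Lemmas~\ref{pw}--\ref{dd}. Conversely, similar groups have equivalent codes, by Lemma~\ref{easy}. For an exchange, substitute $v_3+v_1$ for $v_3$ in (\ref{spl}). Modulo $T$ the words become
$$v_1(y_1+y_3)+v_2y_2+v_3y_3+v_1v_2F_0'+v_2v_3F_1'.$$
Neither $F_0'$ nor $F_1'$ depends on $y_1$, so $y_1\mapsto y_1+y_3$ is an equivalence.
\end{proof}

\begin{coro}
Let $C$ be the code of a reduced group. Then $C$ determines the pair $(\cC,\bu)$ up to isomorphism. The number $r-m-1$ is the dimension modulo $T$ of $\gen{F_0,F_1}$ in the split case, and of $\gen{\lambda_i\lambda_j,\,f\lambda_i:i,j<d}$ otherwise. The code is equivalent to a $\zz$-linear code if and only if the group has shape $3$ and $f\in T$.
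\end{coro}

\begin{proof}
Combine Theorem~\ref{main} with (\ref{kr}) and Lemma~\ref{easy}(2).
\end{proof}

\begin{example}[Lengths 16 and 32]
For $m=4$, item 1 of Theorem~\ref{main} gives two classes, and there is one reduced group up to similarity. These are the three codes found in \cite{RR}. For $m=5$ there are exactly $13$ classes.
\begin{itemize}
\item Item 1 gives three classes, with $f=0$, $x_1x_2$ and $x_1x_2x_3$.
\item For split groups with $d=3$, each restriction $F_j|_{X_j}$ can be brought to the form $w$, $wy$ or $y$. These forms are nonconstant on $0$, $1$ and $2$ blocks, and an exchange preserves these numbers. The pair $(w,w)$ is not reduced, so five unordered pairs remain. They have $(r,k)=(8,3)$.
\item For shape 3 with $\nu=2$, there are three quaternionic blocks with two components each. The similarity class is given by the number of blocks on which $f$ is nonconstant, and this number must be 2 or 3. These two classes have $(r,k)=(9,3)$.
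\item For split groups with $d=4$, each restriction is a function of two variables, of degree 1 or 2. This gives three classes, with $(r,k)=(8,2)$.
\end{itemize}
\end{example}

\section{The number of Hadamard $\qq$-codes}\label{sec:count}

\subsection{An asymptotic formula}

Let $\cN(m)$ be the number of equivalence classes of Hadamard $\qq$-codes of length $n=2^m$. Put $\eta_j=\prod_{i=1}^j(1-2^{-i})$ for $0\le j\le\infty$.

\begin{theo}\label{count}
As $m\to\infty$,
$$\cN(m)=(c_m+o(1))\,2^{\,2^{m-2}-m^2/2},\qquad
c_m=\frac2{\eta_\infty}\sum_{\substack{\gamma\ge0\\ m-\gamma\ \mathrm{even}}}\frac{2^{-\gamma^2/2}}{\eta_\gamma}.$$
Here $c_m=11.63\ldots$ for $m$ even and $c_m=10.73\ldots$ for $m$ odd.
\end{theo}

\begin{proof}
We go through the groups of Theorem~\ref{main}. Each has at most $n/4$ quaternionic components.

The groups with $d\le4$, including those of item 1, are bounded in number. Each has the form $\cC_0\times\Z_2^s$, with $\bu\in\cC_0$ and $s=m-O(1)$. Its components correspond to the pairs formed by a component of $\cC_0$ and a linear form on $\Z_2^s$. The group $GL_s(2)$ acts on the second entry, and a nonidentity element fixes at most half of the quaternionic components. By Burnside's lemma, the number of orientations up to isomorphism is at most
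$$2^{n/4}/|GL_s(2)|+2^{3n/16}=2^{n/4-m^2+O(m)}.$$

A group of shape 3 has $2^{m-2}-2^{m-2-\nu}$ quaternionic components, and $\nu\le\dim X=m-\nu-1$. So these groups give at most $m\,2^{n/4-\sqrt{n/8}}$ codes. This contribution and the previous one are both $o(2^{n/4-m^2/2})$.

There remains shape 2 with $\nu\ge3$. Here $A\cong\Z_4^{\nu+1}\times\Z_2^\gamma$, with $m=2\nu+2+\gamma$, and $\gamma$ determines $(A,\bu)$ up to isomorphism. All but $|T|\le n$ orientations are reduced, and for the reduced ones equivalence is similarity. The components correspond to the $n/4$ pairs $\pm\psi$ in
$$\Psi=\{\psi\in\Hom(A,\Z_4):\psi(\bu)=2\}.$$
The subgroup $A$ is generated by the elements whose square is not $\bu$, so every automorphism fixing $\bu$ preserves it. The similarity classes are therefore the orbits of the group $\Gamma$ of maps $f\mapsto f\circ\beta+t$, where $t\in\cC^2$ and $\beta$ is an automorphism of $A$ fixing $\bu$.

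The automorphisms $\pm1$ fix every component. Let $\beta\ne\pm1$. The two sets $\{\psi\in\Psi:\psi\beta=\pm\psi\}$ are disjoint. As $\Psi$ generates $\Hom(A,\Z_4)$, each of them is empty or a coset of a proper subgroup of $\{\psi:\psi(\bu)=0\}\cong\Z_4^\nu\times\Z_2^{\gamma+1}$. If both subgroups had index 2, they would coincide and hence have exponent 2, which is impossible for $\nu\ge2$. So $\beta$ fixes at most three quarters of the components. Consequently a nonidentity element of $\Gamma$ fixes at most $2^{7n/32}$ functions, and the number of orbits is $2^{n/4}/|\Gamma|+O(2^{7n/32})$.

The group $A$ has $2^{(m^2+\gamma^2)/2}$ endomorphisms, and the proportion of invertible ones is $\eta_{\nu+1}\eta_\gamma$. The automorphisms are transitive on the $2^{\nu+1}-1$ nontrivial squares, and $|\cC^2|=2^{\nu+1}$. Hence
$$|\Gamma|=2^{(m^2+\gamma^2)/2-1}\,\eta_\nu\,\eta_\gamma .$$
We sum over $\gamma\le m-8$ with $m-\gamma$ even. For fixed $\gamma$, the number $\eta_\nu$ decreases to $\eta_\infty>0$ as $m$ grows, and dominated convergence gives the formula.
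\end{proof}

\subsection{Final remarks}

The proof of Theorem~\ref{count} shows that almost all classes come from subgroups of $\cQ_8^{n/4}$ of shape 2. For these $k=(m+\gamma)/2$, and $\gamma$ has a limiting distribution, with weights proportional to $2^{-\gamma^2/2}/\eta_\gamma$, on the integers $\gamma\ge0$ of the same parity as $m$. So the lower bound $\lceil m/2\rceil$ for $k$ given in \cite{RR} is attained by a positive proportion of all classes.

Exchanges cannot be left out of Theorem~\ref{main}. For $m\ge7$ and $d=3$, consider the split groups with restrictions $(w_1w_2w_3,\,w_1)$ and $(w_1w_2w_3+w_1,\,w_1)$. They are related by an exchange with $x=x'$ and $t=w_1$. They are not similar, because their first entries have densities $1/8$ and $3/8$.

Theorem~\ref{main} describes the classes through explicit operations on Boolean functions. It does not give a closed formula for $\cN(m)$. By item 1, an exact count must include the number of extended affine classes of Boolean functions in $m-2$ variables.

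\end{document}
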